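\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{questions}{Questions}

\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\fr}{\langle}{\rangle}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\osc}{osc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\Lines}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Tight Space--Entropy Bounds for Sampling\\ Continuous Distributions}
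\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite-state generator reads fair random bits and writes the binary digits
of a random real number with a prescribed distribution function $F$.
In 1976, Knuth and Yao asked how many states a generator for $F(x)=x^3$ needs
if its expected number of input bits must stay within $\eps$ of the optimum,
however many digits are requested.
They also asked which distributions have a finite-state generator that is
exactly optimal.

We show that the answer to the first question is $\eps^{-2/3}$, up to
polylogarithmic factors.
The same answer holds for every polynomial of degree at least three that has a
finite-state generator.
We answer the second question for all twice continuously differentiable $F$:
an optimal finite-state generator exists if and only if
$F(x)=(1-\alpha)x+\alpha x^2$ with
$\alpha\in\{0,\pm1,\pm\frac12,\pm\frac14,\dots\}$.
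Consequently, together with an analysis of the other quadratics, every smooth
distribution that can be generated in finite space needs either $O(1)$,
$\Theta(\log\log(1/\eps))$, or $(2/3+o(1))\log(1/\eps)$ bits of space, and the
case can be read off from $F$.

The lower bound shows that a single configuration of a nearly optimal generator
must locate two jumps of one binary digit of the density.
The upper bound approximates the density from below by lines from a small shared
family, chosen to capture the lattice points just beneath its graph.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

A continuous random variable $X\in[0,1]$ cannot be produced in finite time from
coin tosses, but its binary digits can be produced one after another.
Knuth and Yao~\cite{KY76} studied algorithms of the following form.
\begin{quote}
\textbf{Input:} independent uniform bits $U_1,U_2,\dots$\\
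For $n=1,2,\dots$\\
\hspace*{1em} Read $U_n$ and update the state\\
\hspace*{1em} \textbf{Emit} zero or more further digits of $X=(0.X_1X_2\dots)_2$
\end{quote}
The output must have exactly the target cumulative distribution function (CDF)
$F$. If there are finitely many states, the algorithm is a
\emph{finite-state generator}.

\paragraph{Complexity}
Let $T_k$ be the number of bits read by the time the $k$th digit is emitted.
Knuth and Yao constructed one algorithm that minimizes $\Ex[T_k]$ for all $k$
simultaneously. Call this minimum $\mathrm{Opt}_k$. Their algorithm has
infinitely many states in general. The \emph{excess} of a generator is
\[
\sup_{k\ge1}\bigl(\Ex[T_k]-\mathrm{Opt}_k\bigr),
\]
and a generator is \emph{optimal} if its excess is zero.
We write $S_F(\eps)$ for the least number of states in a generator for $F$ with
excess at most $\eps$. Its space usage is then $\log S_F(\eps)$ bits.

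The open problems of \cite[p.~427]{KY76} include the following three, in the
formulation used by Draper and Saad~\cite{DS26}.

\begin{questions}[Knuth and Yao]\leavevmode
\begin{itemize}
\item[(iii)] For which $F$ is some finite-state generator optimal?
\item[(iv)] How large is $S_F(\eps)$ for $F(x)=x^3$?
\item[(v)] For which $F$ does a finite-state generator exist?
\end{itemize}
\end{questions}

Kindler and Romik~\cite{KR04} answered (v) for smooth $F$
(Theorem~\ref{thm:kr} below). Draper and Saad~\cite{DS26} recently proved
space--entropy lower bounds for sampling a sequence of discrete variables. They
report (iii) and (iv) as unanswered, and explain why their method does not reach
continuous targets. That method finds a loss which recurs at every sample,
whereas the late digits of a smooth random variable are almost uniform and can
be generated with almost no loss.

\paragraph{Main Results}
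Our first theorem answers (iv) up to polylogarithmic factors.

\begin{theorem}
\label{thm:main}
Let $F$ be a polynomial CDF of degree at least three that has a finite-state
generator, such as $F(x)=x^3$. As $\eps\to0$,
\[
\Omega\!\left(\frac{\eps^{-2/3}}{\log^{8}(1/\eps)}\right)
\le S_F(\eps)\le
O\!\left(\eps^{-2/3}\log^{7}(1/\eps)\right).
\]
\end{theorem}

The exponent depends on neither the degree nor the coefficients of $F$.
The CDFs of degree at most two are
\[
F_\alpha(x)\coloneqq(1-\alpha)x+\alpha x^2\qquad(-1\le\alpha\le1).
\]
Put $\mathcal A\coloneqq\{0\}\cup\{\pm2^{-e}: e=0,1,2,\dots\}$.
Our second theorem answers (iii) for all distributions with a continuously
differentiable density.

\begin{theorem}
\label{thm:optimal}
A CDF $F\in C^2[0,1]$ has an optimal finite-state generator if and only if
$F=F_\alpha$ for some $\alpha\in\mathcal A$.
\end{theorem}

The conclusion fails for $C^1$ (Remark~\ref{rem:triangle}).
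The remaining quadratics form an intermediate class.

\begin{theorem}
\label{thm:linear}
If $\alpha\in[-1,1]\setminus\mathcal A$ is rational, then
$\Omega(\sqrt{\log(1/\eps)})\le S_{F_\alpha}(\eps)\le O(\log^3(1/\eps))$.
\end{theorem}

With the theorem of Kindler and Romik, these results account for every smooth CDF.
\begin{center}
\begin{tabular}{ll}
\hline
Smooth CDF on $[0,1]$ & Bits of space for excess $\eps$\\
\hline
$F_\alpha$ with $\alpha\in\mathcal A$ & $O(1)$, even for $\eps=0$\\
$F_\alpha$ with any other rational $\alpha$ & $\Theta(\log\log(1/\eps))$\\
rational polynomial of degree $\ge3$, where $F'$ & $\frac23\log(1/\eps)\pm O(\log\log(1/\eps))$\\
\quad has no irrational root in $[0,1]$ & \\
all others & no finite-state generator \cite{KR04}\\
\hline
\end{tabular}
\end{center}

\paragraph{Organization}
Section~\ref{sec:background} gives examples and explains the exponent $2/3$.
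Section~\ref{sec:preliminaries} defines the model.
Section~\ref{sec:patterns} shows what a nearly optimal generator must remember,
and Section~\ref{sec:lower} deduces the lower bound of Theorem~\ref{thm:main}.
Section~\ref{sec:diagrams} turns decompositions of a density into generators,
and Section~\ref{sec:upper} uses them for the upper bound.
Theorems~\ref{thm:optimal} and~\ref{thm:linear} are proved in
Section~\ref{sec:linear}. Related work and open questions follow in
Sections~\ref{sec:related} and~\ref{sec:open}.

\section{Background on Finite-State Generators}
\label{sec:background}

\subsection{Two Optimal Generators}
\label{sec:examples}

The uniform distribution needs one state, which emits each bit it reads. We call
it the \emph{copy state}.

The CDF $x^2$ is that of the larger of two uniform variables, and it has a
classical generator with two more states. In the initial state $s$, an input $1$
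causes the generator to emit $1$ and move to the copy state. An input $0$ moves
it silently to a state $s'$. In $s'$ it emits the bit it reads and returns to $s$.
A run that emits $x=(0.x_1x_2\dots)_2$ can start copying at any digit $j$ with
$x_j=1$, and by then it has read $j-1$ more bits than it has written.
The possible runs therefore correspond to the terms of
\[
F'(x)=2x=\sum_{j\ge1}x_j2^{-(j-1)}.
\]
This is the binary expansion of the density, and no power of two is used twice.
The same is true after any finite number of digits, which makes the generator
optimal (Lemma~\ref{lem:explicit}).

\subsection{The Cubic}

For $F(x)=x^3$ one can follow the largest of three uniform variables, remembering
how many are still tied. This gives a finite-state generator with bounded excess.
However, it writes $3x^2$ as a sum in which powers of two are repeated, and each
carry that it fails to perform costs input bits.
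To make the excess small, a generator must in effect compute the leading binary
digits of $3x^2$ while it emits $x$.

\subsection{Proof Idea}

Let $\eps=2^{-m}$. Informally, the $i$th binary digit of the density may be
wrong only on a set of measure about $2^{i-m}$.
After $k$ output digits, $X$ is confined to an interval of length $2^{-k}$. On
this interval, a digit $i$ slightly larger than $k$ is a square wave with few
jumps, and the jumps must be located to within about $2^{-m}$.
The wave has a phase and a period, each with about $2^{m-k}$ distinguishable
values. Since there are only $2^k$ intervals, we expect to need
\[
\max_k\ \min\{2^k,\,4^{m-k}\}\approx2^{2m/3}
\]
states. For a linear density the period is fixed and the phases take few values,
so this obstruction disappears.

Each direction has a difficulty. For the lower bound, about $m$ different runs
lead to the same output prefix, so the information about the wave might be
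divided among their states. We use a wave with more rising edges than there are
runs. Contributions of runs cannot cancel, so one run must be responsible for
two rising edges, and these determine both phase and period.

For the upper bound, approximating the density to within $\eps$ is not enough.
Rounding $0.1000\dots$ down to $0.0111\dots$ changes a leading digit.
The damage is measured by lattice points between the density and its
approximation. We show that where such points are too numerous, they lie on a
line from a small family, and we approximate by that line exactly.

\section{Preliminaries}
\label{sec:preliminaries}

\begin{notation}
Logarithms have base two. The fractional part of $y$ is $\fr{y}$, its distance
to $\Z$ is $\|y\|$, and its binary digit of weight $2^{-n}$ is
$\beta_n(y)\coloneqq\floor{2^ny}-2\floor{2^{n-1}y}$.
All CDFs are continuous with $F(0)=0$ and $F(1)=1$, and $f=F'$.
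For a binary word $w$ of length $k$, put $x_w\coloneqq(0.w)_2$ and
$I_w\coloneqq[x_w,x_w+2^{-k}]$, and let $\bar x_w$ be the midpoint of $I_w$.
The probability of $I_w$ is $P(w)$, and $\bar f(w)\coloneqq2^kP(w)$ is the mean
of $f$ on $I_w$. The rescaled restriction of a function $\varphi$ is
$\varphi_w(x)\coloneqq\varphi(x_w+2^{-k}x)$ for $x\in[0,1]$.
Every word is a prefix and an extension of itself.
Implied constants may depend on $F$, but not on $\eps$ or, unless stated, on the generator.
\end{notation}

\begin{definition}
A \emph{generator} consists of a state set $\St$, an initial state, an initial
output word (usually empty), and a transition function
$\St\times\{0,1\}\to\{0,1\}^*\times\St$.
Its total output on a finite input $u$ is denoted $\out(u)$.
It \emph{generates} $F$ if, on independent uniform input bits, the output is
almost surely infinite and is the binary expansion of a number with CDF $F$.
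\end{definition}

A transition may emit a word of any length. We use the following result to know
which smooth distributions must be considered.

\begin{theorem}[Kindler and Romik \cite{KR04}]
\label{thm:kr}
A CDF $F\in C^\infty[0,1]$ has a finite-state generator if and only if $F$ is a
polynomial with rational coefficients and $F'$ has no irrational root in $[0,1]$.
\end{theorem}

Fix a generator for $F$. Let $N_n(w)$ count the inputs $u\in\{0,1\}^n$ for which
$\out(u)$ extends $w$. Exactness gives $2^{-n}N_n(w)\le P(w)$, so the
\emph{deficit}
\[
d_n(w)\coloneqq\floor{2^nP(w)}-N_n(w)
\]
is a nonnegative integer. Summing over words gives
\begin{equation}
\label{eq:tail}
\Prob(T_k>n)=2^{-n}\sum_{\abs{w}=k}\bigl(\fr{2^nP(w)}+d_n(w)\bigr)
\le2^{k-n}+2^{-n}\sum_{\abs w=k}d_n(w).
\end{equation}
The optimal algorithm of \cite{KY76} has all deficits equal to zero. Hence
\begin{equation}
\label{eq:excess}
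\Ex[T_k]-\mathrm{Opt}_k=\sum_{n\ge0}2^{-n}\sum_{\abs w=k}d_n(w).
\end{equation}

\begin{definition}
An input $u$ is an \emph{arrival} at $w$ if $\out(u)$ extends $w$ and no proper
prefix of $u$ has this property. Its \emph{configuration} consists of the state
reached by $u$ and the part of $\out(u)$ after $w$.
The set of configurations of arrivals at words of length $k$ is $\Conf_k$.
\end{definition}

The configuration of a nonempty arrival is determined by its last transition and
by how many digits of that transition belong to $w$. Thus
\begin{equation}
\label{eq:conf}
\abs{\Conf_k}\le2k\abs{\St}+1.
\end{equation}
With $N_{-1}=d_{-1}=0$, the number of arrivals at $w$ of length $n$ is
\begin{equation}
\label{eq:arrivals}
a_n(w)\coloneqq N_n(w)-2N_{n-1}(w)=\beta_n(P(w))-d_n(w)+2d_{n-1}(w).
\end{equation}

\section{Configurations and Digit Patterns}
\label{sec:patterns}

Throughout this section, $J$ is a fixed closed dyadic interval on which $f$ is
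continuously differentiable and $0<c_1\le\abs{f'}\le c_2$. Constants may depend
on $J$. Let $m$ be a large integer and consider a generator with excess at most
$2^{-m}$. Fix an integer $1\le k\le2m/3$ with $2^{-k}\le\abs J$.
Let $H$ be the least power of two that is at least $8m/c_1$, and put
\[
i\coloneqq k+\log H,\qquad\theta\coloneqq m^22^{i-m}.
\]
A \emph{block} is a word $w$ of length $k$ with $I_w\subseteq J$.
We identify words $v$ of length $m-k$ with the integers $0\le v<2^{m-k}$, and
extend functions of $v$ by zero to $\Z$.
The \emph{digit pattern} of a block $w$ is
\[
\chi_w(v)\coloneqq\beta_i(\bar f(wv))=\beta_{m+i}(P(wv)).
\]
The deficits relevant to $w$ are collected in
\[
\mathrm{err}(w)\coloneqq\sum_{n\le k+m}d_n(w)
+\frac1H\sum_v\bigl(d_{m+i}(wv)+2d_{m+i-1}(wv)\bigr).
\]
By \eqref{eq:excess} at lengths $k$ and $m$, each of the two terms sums to at
most $2^k$ over all blocks. Call $w$ \emph{good} if
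$\mathrm{err}(w)\le4/\abs J$. At least half of the $\abs J2^k$ blocks are good.
If the generator is optimal, all of them are.

\begin{lemma}[Dictionary of patterns]
\label{lem:dictionary}
There is a set $\mathcal G$ of at most $2m\abs{\Conf_k}$ nonnegative functions
with the following property. For each good block $w$ there are
$g_1,\dots,g_r\in\mathcal G$, with $r\le3m$ and repetitions allowed, such that
\[
\sum_v\abs[\Big]{\chi_w(v)-\sum_{j=1}^rg_j(v)}\le\delta\coloneqq(1+4/\abs J)H.
\]
\end{lemma}

\begin{proof}
Call an arrival at $w$ \emph{short} if its length is at most $k+m$.
By \eqref{eq:arrivals}, a good block has at most
$k+m+1+2\,\mathrm{err}(w)\le3m$ short arrivals.
For a short arrival $u$, let $g_u(v)$ count the arrivals at $wv$ that have length
$m+i$ and extend $u$. This function depends only on the length and the
configuration of $u$. Let $\mathcal G$ be the set of all such functions.

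Every arrival at $wv$ extends exactly one arrival at $w$. The number of inputs
of length $m+i$ extending an arrival at $w$ that is not short is
\[
N_{m+i}(w)-HN_{m+k}(w)\le H\bigl(2^{m+k}P(w)-N_{m+k}(w)\bigr)\le H(1+d_{m+k}(w)).
\]
This bounds the $\ell^1$ distance from $\sum_ug_u$ to $v\mapsto a_{m+i}(wv)$.
By \eqref{eq:arrivals}, the distance from the latter function to $\chi_w$ is at
most $\sum_v(d_{m+i}(wv)+2d_{m+i-1}(wv))$. The two bounds add to at most
$H(1+\mathrm{err}(w))$.
\end{proof}

\begin{lemma}[Phase and period]
\label{lem:classes}
The good blocks can be partitioned into $O(m^4\abs{\Conf_k})$ classes so that the
following holds. If $w,w'$ are in one class and $D\coloneqq x_{w'}-x_w$, then
there are $x,\xi\in I_w$ and $\xi'\in I_{w'}$ with
\begin{equation}
\label{eq:collision}
\bigl\|2^i\bigl(f(x+D)-f(x)\bigr)\bigr\|=O(\theta),
\qquad\abs{f'(\xi')-f'(\xi)}=O(\theta).
\end{equation}
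\end{lemma}

\begin{proof}
Put $\rho\coloneqq(3m+2)\delta=O(m^2)$ and
$\lambda\coloneqq\floor{2^{m-i}/c_2}-1$. Since $k\le2m/3$ and $m$ is large, we
have $\rho\le\lambda$. Call an integer $z$ an \emph{onset} of $g\in\mathcal G$ if
\[
\sum_{z-\lambda\le v<z}g(v)\le\delta<\sum_{z<v\le z+\rho}g(v).
\]
Two onsets $z,z'$ of $g$ cannot satisfy $\rho<z'-z\le\lambda$, because then
$(z,z+\rho]\subseteq[z'-\lambda,z')$ and $g\ge0$.
Cover $[0,2^{m-k})$ by $O(H)$ disjoint \emph{windows} of $\lambda$ consecutive
integers. Onsets of $g$ in the same window differ by at most $\rho$.

Let $w$ be good. A \emph{crossing} is a point $x\in I_w$ with $2^if(x)\in\Z$.
There are at least $c_1H-1\ge8m-1$ crossings, and they are at least $2^{-i}/c_2$
apart. The digit $\beta_i(f)$ alternates between $0$ and $1$ on the gaps between
them. Hence more than $3m$ crossings are \emph{rising}: they are neither first
nor last, and have digit $0$ on the left and $1$ on the right.

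Let $x\in I_{wz}$ be a rising crossing. Then $\chi_w=0$ on $[z-\lambda,z)$ and
$\chi_w=1$ on $(z,z+\lambda]$. The functions $g_1,\dots,g_r$ of
Lemma~\ref{lem:dictionary} therefore have total mass at most $\delta$ on
$[z-\lambda,z)$ and at least $\rho-\delta>r\delta$ on $(z,z+\rho]$.
So $z$ is an onset of one of them.
By the pigeonhole principle, there are two rising crossings $x_1<x_2$ whose
indices $z_1,z_2$ are onsets of the same $g\in\mathcal G$.
Classify $w$ by $g$, the windows of $z_1$ and $z_2$, and the integer
$2^i(f(x_2)-f(x_1))=O(H)$. This gives $O(\abs{\mathcal G}H^3)$ classes.

Let $w'$ be in the same class, with crossings $x_1'<x_2'$. Then
$x_j'=x_j+D+O(\rho2^{-m})$ for $j=1,2$. Both $2^if(x_1)$ and $2^if(x_1')$ are
integers, which gives the first estimate with $x=x_1$.
Next, $f(x_2)-f(x_1)=f(x_2')-f(x_1')$, and
$(x_2'-x_1')/(x_2-x_1)=1+O(\theta)$ because $x_2-x_1\ge2^{-i}/c_2$.
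The mean value theorem gives the second estimate.
\end{proof}

\section{Lower Bound for Nonlinear Densities}
\label{sec:lower}

When the density is curved, few pairs of blocks can satisfy \eqref{eq:collision}.

\begin{theorem}
\label{thm:lower}
Suppose that on some interval $f$ is twice continuously differentiable and
$f'f''\ne0$. Let $m$ be large and $k\coloneqq\floor{(2m-7\log m)/3}$.
Every generator for $F$ with excess at most $2^{-m}$ satisfies
\[
\abs{\Conf_k}=\Omega(2^k/m^4),\qquad\abs{\St}=\Omega(2^{2m/3}/m^8).
\]
\end{theorem}

\begin{proof}
Choose a closed dyadic interval $J$ on which $f'f''\ne0$, and apply
Section~\ref{sec:patterns}. Since $\theta=\Theta(m^32^{k-m})$, the choice of $k$
gives
\begin{equation}
\label{eq:balance}
m\theta^22^k=\Theta(1).
\end{equation}
In particular $2^{-k}=o(\theta)$ and $m\theta=o(1)$.

We count ordered pairs $w\ne w'$ in a common class. Since $\abs{f''}$ is bounded
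below on $J$, the second estimate in \eqref{eq:collision} gives $D=O(\theta)$.
As $D\in2^{-k}\Z$, there are $O(\theta2^k)$ possible values of $D$.
Fix one, and put
\[
\psi(x)\coloneqq2^i\bigl(f(x+D)-f(x)\bigr)\qquad(x\in J\cap(J-D)).
\]
The derivative $\psi'$ has constant sign and magnitude $\Theta(2^i\abs D)$.
So $\psi$ varies by $O(H\abs D)=O(m\theta)$ on a block, and the first estimate in
\eqref{eq:collision} gives $\|\psi(x_w)\|=O(m\theta)$.
Since $2^i\abs D\ge1$, only $O(2^i\abs D)$ integers lie within distance one of
the range of $\psi$. For each of them, the points where $\psi$ is within
$O(m\theta)$ of it form an interval of length $O(m\theta/(2^i\abs D))$.
The number of possible $x_w\in2^{-k}\Z$ is therefore
\[
O(2^i\abs D)\cdot O\!\left(\frac{m\theta2^k}{2^i\abs D}+1\right)=O(m\theta2^k),
\]
where we used $2^i\abs D=O(H2^k\theta)$.

Sum over $D$ and include the pairs with $w=w'$. By \eqref{eq:balance}, the
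squares of the class sizes add to $O(2^k+m\theta^24^k)=O(2^k)$.
The sizes themselves add to $\Omega(2^k)$. By the Cauchy--Schwarz inequality
there are $\Omega(2^k)$ classes. Lemma~\ref{lem:classes} now gives the first
bound, and \eqref{eq:conf} gives the second.
\end{proof}

\begin{remark}
The bound on $\Conf_k$ does not assume that $\St$ is finite or that $F$ is a
polynomial. For example, any algorithm with excess $\eps$ for an exponential or
normal distribution truncated to $[0,1]$ needs $(2/3-o(1))\log(1/\eps)$ bits to
store its configuration at some point within the first $\log(1/\eps)$ digits.
\end{remark}

\section{Density Diagrams}
\label{sec:diagrams}

In this section and the next, $f$ is a nonconstant polynomial density with
rational coefficients and no irrational root in $[0,1]$, and $m$ is a large
integer.

A binary choice of probability $a/c$, where $c\le2^b$ and $b\ge1$, can be made
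with $O(b)$ states and $O(b)$ expected input bits. Read an integer of
$\max\{1,\lceil\log c\rceil\}$ bits, compare it with $a$ and $c$ as it is read,
and start again if it is at least $c$.

\subsection{Remainders}

Our generators set aside a small remainder of the density, which must be sampled
exactly but not optimally. As in \cite{KR04}, we use mixtures of a few
polynomials. Let $Q$ be a common denominator of the roots of $f$ in $[0,1]$,
with $Q\ge2$, and put $\mathcal R\coloneqq\{j/Q:0<j<Q\}$.
The \emph{base polynomials} are
\[
x^a(1-x)^b(x-r)^{2c}\qquad(a,b,c\ge0,\quad a+b+2c\le\deg f,\quad r\in\mathcal R).
\]
Let $\mathcal K$ be the cone of their nonnegative linear combinations.

\begin{lemma}
\label{lem:base}
\leavevmode
\begin{enumerate}
\item[(a)] The density proportional to any base polynomial has a finite-state
generator in which the time to reach the copy state has an exponential tail.
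\item[(b)] Let $\varphi$ be a real polynomial with $\varphi\ge0$ on $[0,1]$ and
$\deg\varphi\le\deg f$. Suppose each complex root $\zeta$ satisfies
$\operatorname{Re}\zeta\notin(0,1)$ or $\abs{\operatorname{Im}\zeta}\ge1/2$,
except possibly for one root in $\mathcal R$ of any multiplicity. Then
$\varphi\in\mathcal K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Restriction to the left or right half replaces $x$ by $x/2$ or $(1+x)/2$, and
$1-x$ by $(1+(1-x))/2$ or $(1-x)/2$. It replaces $(x-r)^2$ by $(x-r')^2/4$, where
$r'=2r$ or $2r-1$. Either $r'\in\mathcal R$, or $\abs{x-r'}$ is a nonnegative
constant plus $x$ or $1-x$. The second alternative holds for at least one half.
Expanding, the restrictions $\psi_0,\psi_1$ of a base polynomial $\psi$ take the
form $\psi_j=\sum_{\phi}c_{j,\phi}\,\phi$, where $\phi$ ranges over base
polynomials and the coefficients are nonnegative rationals.
From $\psi$, emit $j$ and move to $\phi$ with probability
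$c_{j,\phi}\int\phi/(2\int\psi)$. For $\psi=1$ use the copy state.
Induction on $\abs w$ shows that the output starts with $w$ with probability
$\int_{I_w}\psi/\int\psi$.
With positive probability, three successive steps remove the factors $x-r$,
$1-x$ and $x$. So the generator is a finite absorbing Markov chain.

(b) A real root outside $(0,1)$ contributes, up to sign, a nonnegative
combination of $x$ and $1-x$. A conjugate pair with real part $a$ and imaginary
part $\pm b$ contributes
\[
(x-a)^2+b^2=(a^2+b^2)(1-x)^2+2\bigl(b^2-a(1-a)\bigr)x(1-x)+\bigl((1-a)^2+b^2\bigr)x^2,
\]
and the hypothesis makes these coefficients nonnegative.
A root in $\mathcal R$ has even multiplicity. Multiply the factors.
\end{proof}

\subsection{From Diagrams to Generators}

\begin{definition}
A \emph{density diagram} is a finite rooted acyclic directed graph. Each node has
a label $(k,\varphi)$, where $\varphi$ is a rational polynomial that is
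nonnegative on $[0,1]$, and has \emph{mass} $2^{-k}\int_0^1\varphi$.
The root is $(0,f)$. Each node is one of the following:
\begin{itemize}
\item a \emph{digit node}, with edges to $(k+1,\varphi_0)$ and $(k+1,\varphi_1)$
that emit $0$ and $1$;
\item a \emph{sum node}, with silent edges to two nodes $(k,\psi)$ and
$(k,\varphi-\psi)$;
\item a \emph{leaf}, with $\varphi\in\mathcal K$.
\end{itemize}
\end{definition}

The mass of an internal node is the sum of the masses of its children.
The next lemma applies the Knuth--Yao refinement procedure, which is binary
addition run backwards, at each node. Its states depend on the node and not on
the path to it, so merging nodes saves space.

\begin{lemma}[Compilation]
\label{lem:compile}
Suppose a density diagram has $R$ nodes and height $O(m)$, and its coefficients
have $O(m)$-bit numerators and denominators. Then $F$ has a generator with
$O(mR)$ states that walks down the diagram, enters the copy state at constant
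leaves, and has the following properties.
\begin{enumerate}
\item[(a)] For each path from the root to a node of mass $M$, and each
$0\le n\le3m$, there are $\floor{2^nM}$ inputs of length $n$ on which the walk
has completed that path.
\item[(b)] If
\begin{equation}
\label{eq:goal}
2^{-n}\sum_{\abs v=k}d_n(v)=O(2^{-m})\quad\text{uniformly in $k$ and $0\le n\le k+m$,}
\end{equation}
then the excess is $O(m2^{-m})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, each nonconstant leaf is a nonnegative combination
of linearly independent base polynomials. The coefficients solve one of finitely
many fixed rational linear systems, so they are rationals of $O(m)$ bits.
After adding $O(1)$ sum nodes per leaf, we may assume that each leaf is a multiple
of a base polynomial. Let $h=O(m)$ be the height and put $n_*\coloneqq h+3m$.

\emph{The first $n_*$ input bits.}
Consider an internal node $\nu$ of mass $M$ whose children have masses $M'$ and
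$M''$. Its carries
$c_n\coloneqq\floor{2^nM}-\floor{2^nM'}-\floor{2^nM''}\in\{0,1\}$ satisfy
$c_{-1}=0$ and
\begin{equation}
\label{eq:adder}
\beta_n(M)+2c_{n-1}=\beta_n(M')+\beta_n(M'')+c_n.
\end{equation}
Create a state $(\nu,n)$ whenever $0\le n\le n_*$ and $c_n=1$.
Let the left side of \eqref{eq:adder} count the following items: an entry to
$\nu$ at time $n$, and the two possible input bits in state $(\nu,n-1)$.
Let the right side count an entry to either child at time $n$, and the state
$(\nu,n)$. Fix a bijection between the two lists.
The walk starts with an entry to the root at time $0$ and follows these
bijections. Entries are resolved without reading input, until a state or a leaf
is reached.

By induction on the path and on $n\le n_*$, for each path to $\nu$, exactly
$\beta_n(M)$ inputs of length $n$ complete the path at time $n$, and exactly
$c_n$ end in state $(\nu,n)$ after following it. Since
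$\sum_{j=0}^n2^{n-j}\beta_j(M)=\floor{2^nM}$, this proves (a).

\emph{Finishing the walk.}
On reaching a state $(\nu,n_*)$, the walk switches to \emph{slow mode}. From then
on, at each internal node it chooses a child with probabilities proportional to
$\fr{2^{n_*}M'}$ and $\fr{2^{n_*}M''}$. This takes $O(m)$ states per node.
The two weights add to $\fr{2^{n_*}M}+c_{n_*}$. By induction, a path to a node of
mass $M$ is completed in slow mode with probability $2^{-n_*}\fr{2^{n_*}M}$, and
so with total probability $M$. At a leaf, run the generator of
Lemma~\ref{lem:base}(a). A path that emits $w$ and ends at a leaf
$(\abs w,\varphi)$ thus contributes $\varphi$, rescaled to $I_w$, to the output
density. These contributions add to $f$.

\emph{The excess.}
Slow mode has probability at most $2^{h-n_*}$, so the number $\tau_1$ of bits read
in it has mean $O(m^22^{-3m})$. The number $\tau_2$ of bits read between the leaf
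and the copy state has an exponential tail. Since
$T_k\le k+n_*+\tau_1+\tau_2$, for a large integer constant $C$ we have
\[
\sum_{n\ge k+n_*+Cm}\Prob(T_k>n)\le\Ex[\tau_1]+\Ex[(\tau_2-Cm)^+]=O(2^{-m}).
\]
By \eqref{eq:tail}, this bounds the corresponding terms of \eqref{eq:excess}.
The terms with $2^{n-k}\max f<1$ vanish, which leaves $O(m)$ terms.
Those with $n\le k+m$ are $O(2^{-m})$ by \eqref{eq:goal}. Each of the others is at
most $\Prob(T_k>k+m)$, which is $O(2^{-m})$ by \eqref{eq:tail} and \eqref{eq:goal}.
\end{proof}

\subsection{Shared Diagrams for Lines}

A pair $(k,\varphi)$ has \emph{type} $(\sigma,q)$, where $q$ is a positive
integer, if
\[
2^k\varphi(x)=\sigma x+y\quad\text{with }q\sigma,\,qy\in\Z.
\]
Passing to $(k+1,\varphi_b)$ replaces $y$ by $2y+b\sigma$ and preserves the type.
So does subtracting a multiple of $2^{-k}$ from $\varphi$.

Suppose $(k,\varphi)$ has a type, $k\le2m$, and $0\le\varphi\le\max f$ on $[0,1]$.
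We expand it as a \emph{line node} as follows.
Let $j\le k$ be the largest integer for which $\floor{2^j\varphi}$ is constant on
$[0,1]$, and split
\begin{equation}
\label{eq:peel}
\varphi=\kappa+\psi,\qquad\kappa\coloneqq2^{-j}\floor{2^j\varphi},\qquad0\le\psi<2^{-j}.
\end{equation}
The node $(k,\kappa)$ is a constant leaf. If $k=2m$, then $(k,\psi)$ is also a
leaf, as it is a nonnegative combination of $x$ and $1-x$. Otherwise $(k,\psi)$ is
a digit node whose children are line nodes.
We merge all nodes $(k,\psi)$ arising in \eqref{eq:peel} that have the same label.

\begin{lemma}
\label{lem:lines}
\leavevmode
\begin{enumerate}
\item[(a)] Expanding $r$ line nodes of one type $(\sigma,q)$, where
$\sigma=O(1)$, creates $O(r+m^2q)$ nodes.
\item[(b)] Let $L$ be affine, and suppose a path that emits $w$ ends at the line
node $(\abs w,L_w)$. Let $v$ extend $w$, let $k=\abs v$, and let $-k\le i\le m$.
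The compiled generator satisfies
\[
N_{k+i}(v)\ge\floor{2^iL(\bar x_v)}
\]
unless $v$ is \emph{exceptional}, meaning that it properly extends a word $v'$ of
length $2m$ such that $\floor{2^mL}$ is not constant on $I_{v'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In \eqref{eq:peel} we have $-O(1)\le j\le k$. Write $2^k\psi(x)=\sigma x+y$.
If $j=k$, then $0\le y<1$. If $j<k$, then $\psi$ takes the value $2^{-j-1}$ by the
maximality of $j$, so $\abs{y-2^{k-j-1}}\le\abs\sigma$. Each pair $(k,j)$ thus
allows $O(q)$ values of $y$. Every line node other than the $r$ initial ones is a
child of one of these $O(m^2q)$ nodes.

(b) If $\kappa\in2^{-j}\Z$ and $0\le y<2^{-j}$, then
$\floor{2^i(\kappa+y)}=\floor{2^i\kappa}+\floor{2^iy}$ for every integer $i$.
Let $v'$ be the prefix of $v$ of length $k'\coloneqq\min\{k,2m\}$. Let $\kappa_l$,
for $\abs w\le l\le k'$, be the constants split off along $v'$, and let $\psi$ be
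the last remainder. Repeated use of the identity gives
\begin{equation}
\label{eq:nocarry}
\floor{2^iL_{v'}(x)}=\sum_l\floor{2^i\kappa_l}+\floor{2^i\psi(x)}\qquad(0\le x\le1).
\end{equation}
By Lemma~\ref{lem:compile}(a), there are $\floor{2^i\kappa_l}$ inputs of length
$l+i$ that have reached the leaf $(l,\kappa_l)$ along this path. (If $l+i<0$, this
floor is zero because masses are at most one.) Appending the last $k-l$ digits of
$v$ gives inputs counted by $N_{k+i}(v)$, and they are distinct for distinct $l$.

If $k\le2m$, another $\floor{2^i\psi(1/2)}$ inputs of length $k+i$ have reached
$(k,\psi)$, and \eqref{eq:nocarry} at $x=1/2$ finishes the proof.
Suppose $k>2m$ and $v$ is not exceptional. Then \eqref{eq:nocarry} with $i=m$
shows that $\floor{2^m(\kappa_{2m}+\psi)}$ is constant. So $j\ge m$ in the last
split and $\psi<2^{-m}$. The last term of \eqref{eq:nocarry} then vanishes for
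all $i\le m$.
\end{proof}

\section{Upper Bound for Nonlinear Densities}
\label{sec:upper}

Assume that $\deg f\ge2$ and $m=3t$. In this section a \emph{block} is any word
$W$ of length $2t$. The type of a line $L$ on $W$ is the type of $(2t,L_W)$.

\subsection{Choosing the Lines}

For each block $W$, round $f'(x_W)$ to $2^{-t}\Z$ and $f(x_W)$ to $2^{-m}\Z$, and
lower the resulting line by a suitable bounded multiple of $2^{-m}$.
By Taylor's theorem we obtain a line $L^0$ of type $(\sigma,2^t)$, with
$\sigma=O(1)$, such that the graph of $f$ over $I_W$ lies in the parallelogram
\[
\Pi_W\coloneqq\{(x,y):x\in I_W,\ L^0(x)\le y\le L^0(x)+A2^{-m}\}.
\]
Here $A$ is a constant. The heights of points in $\Pi_W$ span an interval of
length $O(2^{-2t})$. Define
\[
\Lambda_{i,k}\coloneqq\{(\bar x_v,y):\abs v=k,\ y\in2^{-i}\Z\},
\qquad Z_{i,k}\coloneqq\Lambda_{i,k}\cap\Pi_W.
\]

\begin{lemma}[Points near the graph]
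\label{lem:lattice}
Let $2t\le i,k\le m$. There is a set of $O(2^t)$ types $(\sigma,q)$, with
$\sigma=O(1)$ and $q\le2^{t+1}$, such that on every block one of the following holds:
\begin{enumerate}
\item[(1)] $\abs{Z_{i,k}}\le(6A+2)\,2^{i+k-2t-m}$;
\item[(2)] $Z_{i,k}$ is a single point;
\item[(3)] $Z_{i,k}$ lies on a line of one of these types.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=Z_{i,k}$ and $\mu=2^{i+k-2t-m}$, and assume $\abs Z\ge2$.
If $Z$ is not collinear, it has a triangulation with at least
$\abs Z-2\ge\abs Z/3$ triangles, each of area at least $2^{-i-k-1}$.
The area of $\Pi_W$ is $A2^{-2t-m}$, so $\abs Z\le6A\mu$.

Otherwise, by convexity, $Z$ is an arithmetic progression. Let its difference be
$(p2^{-k},a2^{-i})$, with integers $p\ge0$ and $a$.
If $p=0$, then $\abs Z-1\le A2^{i-m}\le A\mu$.
If $p>2^{m-i}$, then $\abs Z-1\le2^{k-2t}/p\le\mu$. Both cases give (1).

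In the remaining case, $1\le p\le\min\{2^{m-i},2^{k-2t}\}$.
The line $L$ through $Z$ has slope $\sigma=a2^{k-i}/p$. This differs from the
slope of $L^0$ by at most $A2^{k-m}$, so $\sigma=O(1)$.
The abscissae of $Z$ lie in $2^{-k-1}\Z$, so $p2^{i+1}L(x_W)\in\Z$.
Hence $L$ has type $(\sigma,q)$ with $q=p2^{i+1-2t}\le2^{t+1}$.
The type is determined by $(p,a)$, and $a=O(p2^{i-k})$. The number of such pairs is
\[
\sum_pO(p2^{i-k}+1)=O\bigl(2^{m-i}\cdot2^{k-2t}\cdot2^{i-k}+2^{m-i}\bigr)=O(2^t).
\qedhere
\]
\end{proof}

For each block, fix one valid case for every pair $(i,k)$. Let $\Lines_W$ consist
of $L^0$, the lines from case (3), and the $O(1)$ horizontal lines that meet
$\Pi_W$ and have height in $2^{-2t}\Z$. The latter have type $(0,1)$.
Thus $\abs{\Lines_W}=O(m^2)$, and all blocks together use $O(m^22^t)$ types.

\subsection{The Diagram}

The \emph{marked points} of a block $W$ are:
\begin{itemize}
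\item the real parts of the complex roots of $f-L$, for $L\in\Lines_W$;
\item the abscissae where two distinct lines of $\Lines_W$ meet;
\item the abscissae of the points from case (2).
\end{itemize}
There are $O(m^4)$ of them, since no $f-L$ is zero.
A word $w$ that extends $W$ and has length at most $2m$ is \emph{marked} if $I_w$
contains a marked point of $W$. All words shorter than $2t$ are also marked.
A \emph{cell} is an unmarked word of length at most $2m$ whose proper prefixes are
all marked. There are $O(m^52^{2t})$ marked words and cells.

Let $w$ be a cell in $W$. On $I_w$, the function $f$ and the lines of $\Lines_W$
are strictly ordered. Let $L^w$ be the highest of these lines that lies below $f$.
It exists and satisfies $L^w\ge L^0$. It is also nonnegative on $I_w$: if $L^0$ is
negative somewhere on $I_W$, then the zero line meets $\Pi_W$ and so belongs to
$\Lines_W$.

The diagram has a node $(\abs w,f_w)$ for each marked word or cell $w$.
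\begin{itemize}
\item A marked word shorter than $2m$ is a digit node.
\item A marked word of length $2m$ is a leaf. For large $m$, the nonreal roots of
$f_w$ have imaginary part at least $1/2$ in absolute value. At most one distinct
root lies in $(0,1)$, and it belongs to $\mathcal R$. So $f_w\in\mathcal K$ by
Lemma~\ref{lem:base}(b).
\item A cell is a sum node. One child is the line node for $L^w$. The other is the
leaf $(\abs w,(f-L^w)_w)$, whose polynomial lies in $\mathcal K$ because none of
its roots has real part in $[0,1]$.
\end{itemize}
The height and the bit lengths are $O(m)$. By Lemma~\ref{lem:lines}(a), the number
of nodes is
\begin{equation}
\label{eq:size}
O(m^52^{2t})+O(m^22^t)\cdot O(m^22^t)=O(m^52^{2m/3}).
\end{equation}

\begin{lemma}[Rounding loss]
\label{lem:rounding}
For all $k\ge0$ and all integers $i\le m$,
\[
\sum_{\text{cells }w}\ \sum_{\substack{\abs v=k\\ v\text{ extends }w}}
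\Bigl(\floor{2^i\bar f(v)}-\floor{2^iL^w(\bar x_v)}\Bigr)=O(2^{k+i-m}).
\]
\end{lemma}

\begin{proof}
The sum counts the points $(\bar x_v,y)\in\Lambda_{i,k}$ with
$L^w(\bar x_v)<y\le\bar f(v)$. Call them \emph{lost}. We may assume $k\ge2t$, and
it suffices to show that each block $W$ has $O(2^{k+i-2t-m})$ lost points.
They lie in $\Pi_W$.

No lost point lies on a line $L\in\Lines_W$. Indeed, $L(\bar x_v)\le\bar f(v)$
forces $L$ to lie below $f$ on the cell, and then $L\le L^w$.
Because of the horizontal lines in $\Lines_W$, no point is lost when $i\le2t$.
So let $i>2t$.

Suppose $k\le m$, and apply Lemma~\ref{lem:lattice}. Case (1) gives the required
bound. In case (2) the abscissa of the point is marked, so it is in no cell of
$W$. In case (3) no point is lost.

Suppose $k>m$. Consider the $O(2^{i-2t})$ horizontal lines with height
$y\in2^{-i}\Z$ that meet $\Pi_W$ and are not in $\Lines_W$. They contain all the
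lost points. If such a line contains $r_y$ points of $Z_{i,m}$, then it meets
$\Pi_W$ in a segment of length at most $(r_y+1)2^{-m}$. It therefore contains at
most $(r_y+2)2^{k-m}$ lost points. It remains to check that
$\sum_yr_y=O(2^{i-2t})$. This is immediate in cases (1) and (2) for the pair
$(i,m)$. In case (3), the line containing $Z_{i,m}$ belongs to $\Lines_W$, so each
$r_y$ is at most one.
\end{proof}

We can now prove the main theorem.

\begin{restated}[Theorem~\ref{thm:main}, restated]
If $F$ is a polynomial CDF of degree at least three that has a finite-state
generator, then
$\Omega(\eps^{-2/3}/\log^8(1/\eps))\le S_F(\eps)\le O(\eps^{-2/3}\log^7(1/\eps))$.
\end{restated}

\begin{proof}
The polynomial $f'f''$ is nonzero, so the lower bound is Theorem~\ref{thm:lower}
with $m=\floor{\log(1/\eps)}$.

By Theorem~\ref{thm:kr}, the construction of this section applies to $f$.
Compile the diagram using Lemma~\ref{lem:compile}. By \eqref{eq:size} the generator
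has $O(m^62^{2m/3})$ states. To verify \eqref{eq:goal}, write $n=k+i$ with
$i\le m$, and divide the words $v$ of length $k$ into three groups.

Marked words have $d_n(v)=0$ by Lemma~\ref{lem:compile}(a).

Nonexceptional extensions of cells contribute $O(2^{-m})$ to \eqref{eq:goal}, by
Lemmas~\ref{lem:lines}(b) and~\ref{lem:rounding}.

Every other word extends a word $v'$ of length $2m$ which is either marked, or
lies in a cell $w$ with $\floor{2^mL^w}$ nonconstant on $I_{v'}$.
There are $O(m^42^{2t})$ words $v'$ of the first kind. Since slopes are bounded,
a cell $w$ has $O(2^{m-\abs w}+1)$ of the second kind. In total there are $O(2^m)$
such words, and their probability is $O(2^{-m})$. As $2^{-n}d_n(v)\le P(v)$, this
group also contributes $O(2^{-m})$.

The excess is therefore $O(m2^{-m})$. It is at most $\eps$ for a suitable multiple
$m$ of three with $2^m=\Theta(\eps^{-1}\log(1/\eps))$, which gives the upper bound.
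\end{proof}

\section{Linear Densities and Optimal Generators}
\label{sec:linear}

For $F=F_\alpha$ we have $f(x)=1-\alpha+2\alpha x$ and $\bar f(w)=f(\bar x_w)$.
A nonzero $\alpha\in[-1,1]$ belongs to $\mathcal A$ exactly when $\alpha$ and
$1/\alpha$ are both dyadic rationals. If either is not, an optimal generator has to
count, and we detect this by pumping.

\begin{restated}[Theorem~\ref{thm:linear}, restated]
If $\alpha\in[-1,1]\setminus\mathcal A$ is rational, then
$\Omega(\sqrt{\log(1/\eps)})\le S_{F_\alpha}(\eps)\le O(\log^3(1/\eps))$.
\end{restated}

\begin{proof}
For the upper bound, expand the root $(0,f)$ as a line node of type $(2\alpha,q)$,
where $q$ is the denominator of $\alpha$. This gives $O(m^2)$ nodes and $O(m^3)$
states. By Lemma~\ref{lem:lines}(b), only exceptional words contribute to
\eqref{eq:goal}. They extend $O(2^m)$ words of length $2m$, so \eqref{eq:goal}
holds and the excess is $O(m2^{-m})$.

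For the lower bound, take a generator with $S$ states and excess less than
$2^{-m}$, where $m$ is large. Deficits are integers, so \eqref{eq:excess} gives
$d_n(w)=0$ for all $w$ and $n\le m$. Consequently
\begin{equation}
\label{eq:rigid}
a_n(w)=\beta_n(P(w)),\qquad N_n(w)-N_n(w0)-N_n(w1)\le1\qquad(n\le m).
\end{equation}
The second expression counts the inputs of length $n$ with output exactly $w$.
We show that $S=\Omega(\sqrt m)$.

\emph{Case 1: $\alpha$ is not dyadic.}
Put $k\coloneqq\floor{m/2}$, and assume $S<k$.
Since $P(0)=1/2-\alpha/4$ is not dyadic, we have $2^S-N_S(0)-N_S(1)=1$. So some
input of length $S$ has empty output. Two of its prefixes, $u$ and $uu'$, reach
the same state, where $1\le p\coloneqq\abs{u'}\le S$.

By \eqref{eq:tail}, $\Prob(T_k>k+S+1)\le2^{-S-1}$. Hence, with probability at least
$2^{-S-1}$, the input starts with $u$ and $T_k\le k+S+1$.
As $f\le2$, at least $2^{k-S-2}$ words $w$ of length $k$ have an arrival that
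extends $u$ and has length at most $k+S+1$.
Inserting copies of $u'$ after $u$ gives further arrivals at $w$. By
\eqref{eq:rigid}, $\beta_j(f(\bar x_w))=1$ for all $j\in(S,k]$ in some residue
class modulo $p$. This prescribes at least $k/S-2$ binary digits of the integer
$\floor{2^kf(\bar x_w)}<2^{k+1}$. Each value of this integer comes from $O(1)$
words, because $\alpha\ne0$. Therefore
\[
2^{k-S-2}=O\bigl(S\,2^{k-k/S}\bigr),
\]
which gives $k=O(S^2)$.

\emph{Case 2: $1/\alpha$ is not dyadic.}
Fix $i\ge1$ such that $z\coloneqq1/2+2^{-i-1}/\alpha$ lies in $(0,1)$.
Then $z$ is a nondyadic rational and $f(z)=1+2^{-i}$.
If $w$ consists of the first $k$ digits of $z$, then
\[
P(w)=2^{-k}f(z)+4^{-k}\gamma_k,\qquad\gamma_k\coloneqq\alpha\bigl(1-2\fr{2^kz}\bigr).
\]
The sequence $\gamma_k$ is eventually periodic, takes both signs in each period,
and satisfies $0<\abs{\gamma_k}<1$. Choose $k\in[m/4,m/3]$ with
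$\gamma_k>0>\gamma_{k+1}$. Let $w$ and $w'$ be the first $k$ and $k+1$ digits of
$z$. For $k+i+2\le n\le2k$, we have $\beta_n(P(w'))=1$. For $k+i<n\le2k$, we have
$\beta_n(P(w))=0$.

So $w'$ has an arrival $u_n$ of each length $n\in[k+i+2,2k]$, and $u_n$ extends an
arrival at $w$ of length at most $k+i$. Its prefixes of lengths $k+i,\dots,n-1$
have output exactly $w$. By the uniqueness in \eqref{eq:rigid}, they are prefixes
of $u_{2k}$. Hence $u_{2k}$ has $k-i-1$ consecutive prefixes that have output $w$
and are one input bit short of an arrival at $w'$.

Suppose two of them reach the same state. Repeating the silent loop between them,
and leaving it at any point, gives arrivals at $w'$ of every length
$n\ge k+i+2$. By \eqref{eq:rigid}, all digits of $P(w')$ in positions
$k+i+2,\dots,m$ equal one. The next multiple of $2^{-k-i-1}$ above $P(w')$ is then
within $2^{-m}$ of it. But that distance is
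$4^{-k-1}\abs{\gamma_{k+1}}=\Omega(2^{-2m/3})$, a contradiction.
Thus $S\ge k-i-1=\Omega(m)$.
\end{proof}

\begin{lemma}
\label{lem:explicit}
If $\alpha\in\mathcal A$, then $F_\alpha$ has an optimal finite-state generator.
\end{lemma}

\begin{proof}
For $\alpha=0$ use the copy state. Complementing all output digits changes the
sign of $\alpha$, so assume $\alpha=2^{-e}$.
Read up to $e+1$ bits, stopping at the first $1$. If it is the first bit, emit $1$
and start copying. If it is a later bit, emit $0$ and start copying. If all $e+1$
bits are $0$, move to the state $s'$ of Section~\ref{sec:examples}.
The arrivals at $w=w_1\cdots w_k$ have the following lengths:
\begin{itemize}
\item $k$ if $w_1=1$, and $k+1,\dots,k+e$ if $w_1=0$;
\item $k+e+j-1$ for each $j\in[2,k]$ with $w_j=1$;
\item $2k+e$.
\end{itemize}
Their total probability is
$2^{-k}\bigl(1-\alpha+2\alpha\sum_jw_j2^{-j}+\alpha2^{-k}\bigr)=P(w)$, so the
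generator is exact. The lengths are distinct and finite in number, so they give
the binary expansion of $P(w)$. Hence $N_n(w)=\floor{2^nP(w)}$ for every $n$.
\end{proof}

A $C^2$ distribution function with a finite-state generator is not covered by
Theorem~\ref{thm:kr}. We use optimality to show that it is a polynomial.

\begin{restated}[Theorem~\ref{thm:optimal}, restated]
A CDF $F\in C^2[0,1]$ has an optimal finite-state generator if and only if
$F=F_\alpha$ for some $\alpha\in\mathcal A$.
\end{restated}

\begin{proof}
Lemma~\ref{lem:explicit} gives one direction. For the other, fix an optimal
finite-state generator, and allow constants to depend on it.
Write $\osc\varphi\coloneqq\max\varphi-\min\varphi$ and
$\omega_k\coloneqq\max_{\abs w=k}\osc((f')_w)$.

We first show that $\omega_k$ decays exponentially. Only finitely many
configurations occur, over all output lengths, and each determines the law of the
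remaining output. Conditioning on the arrival at $w$ expresses the measure
$f_w(x)\,dx$ as a linear combination of these laws. So the functions $f_w$ span a
finite-dimensional space. Differentiating, the span $V$ of the functions $(f')_w$
is also finite-dimensional. It is closed under $\varphi\mapsto\varphi_w$, and
$\osc$ is a norm on $V$ modulo constants. Uniform continuity of a basis gives a
$k_0$ such that $\osc\varphi_w\le\frac12\osc\varphi$ for all $\varphi\in V$ and
$\abs w=k_0$. Hence $\omega_k=O(2^{-k/k_0})$.

Let $J$ be a closed dyadic interval on which $f'\ne0$.
Apply Lemma~\ref{lem:classes} with $m=2k$. All blocks are good, and by
\eqref{eq:conf} they fall into $O(k^5)$ classes. By \eqref{eq:collision}, the values
of $f'$ on the blocks of one class lie in an interval of length
$O(\theta+\omega_k)$, where $\theta=O(k^32^{-k})$. Letting $k\to\infty$ shows that
the interval $f'(J)$ has measure zero. So $f'$ is constant on $J$.

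It follows that $f'$ is locally constant where it is nonzero. It takes countably
many values and is continuous, so it is constant. Thus $F=F_\alpha$.
Theorem~\ref{thm:kr} shows that $\alpha$ is rational, and
Theorem~\ref{thm:linear} shows that $\alpha\in\mathcal A$.
\end{proof}

\begin{remark}
\label{rem:triangle}
The triangular density $\min\{4x,4-4x\}$ has a $C^1$ CDF and an optimal
finite-state generator. Copy one bit, and then run the optimal generator for $F_1$
if that bit was $0$, and for $F_{-1}$ otherwise. So $C^2$ cannot be replaced by
$C^1$ in Theorem~\ref{thm:optimal}.
\end{remark}

\section{Related Work}
\label{sec:related}

\paragraph{Finite-State Generators}
The model, the optimal algorithm and the questions are due to Knuth and
Yao~\cite{KY76}. The use of binary addition in Lemma~\ref{lem:compile} is their
refinement procedure; Saad and Lee~\cite{SL25} give a space-efficient
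implementation of it for finite-precision CDFs. Kindler and Romik~\cite{KR04}
determined when a smooth distribution has a finite-state generator, without a
constraint on its entropy cost. Lemma~\ref{lem:base} is a variant of their
existence result, with the tail bound that we need. Devroye and
Gravel~\cite{DG15} bound the number of random bits needed to sample a continuous
variable to a given accuracy, with no restriction on space.

\paragraph{Space and Entropy in Discrete Sampling}
For a sequence of discrete targets, randomness recycling achieves a loss of
$\eps$ bits per sample with $O(\log(1/\eps))$ bits of persistent
space~\cite{DS26soda,DHS26}. Draper and Saad~\cite{DS26} show that this order is
necessary, using cycles in the state graph and Diophantine approximation.
Their loss is a rate, measured against Shannon entropy. Ours is a total, measured
against the best algorithm. Their discussion of questions (iii) and (iv) prompted
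this work, but our proofs do not use their results.

\paragraph{Geometric Techniques}
That lattice points in a thin convex region are either few or collinear is a
standard tool for counting points near curves~\cite{Hux96}. The exponent $2/3$ is
familiar there from Jarn\'ik's theorem~\cite{Jar26}. It also appears in the
bipartite table method of Das Sarma and Matula~\cite{DM95}, which shares rounded
slopes between intervals as our lines $L^0$ do. Such tables give small numerical
error, which does not by itself give small excess.
Lemma~\ref{lem:classes} is in the spirit of lower bounds for range searching in
the semigroup model~\cite{BCP93,AMX12}, where one shows that a stored set is
useful near the boundaries of only a few queries.

\section{Open Questions}
\label{sec:open}

\paragraph{Logarithmic Factors}
We have not determined the power of $\log(1/\eps)$ in Theorem~\ref{thm:main} or in
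Theorem~\ref{thm:linear}. In the latter, it may matter whether it is $\alpha$ or
$1/\alpha$ that fails to be dyadic.

\paragraph{Less Regular Distributions}
Question (iii) remains open outside $C^2$, and in particular for singular
distributions. Is it decidable whether the distribution produced by a given
finite-state generator also has an optimal one?

\paragraph{Limiting Excess}
Our lower bound uses near-optimality at two output lengths, about
$\frac23\log(1/\eps)$ and $\log(1/\eps)$. If only
$\limsup_k(\Ex[T_k]-\mathrm{Opt}_k)\le\eps$ is required, a generator may choose
digits long before it emits them. Our upper bound still applies, but we do not
know whether this freedom lowers the exponent.

\end{document}
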